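\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{From Toda to KdV by min-max and a virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the asymptotics, due to Bambusi, Kappeler
and Paul, of the spectrum of a long periodic Toda lattice near equilibrium.
The min-max principle gives the two edges, and a virial identity gives the
middle of the spectrum. The formula first announced for the middle turns out
to be false, because it omits a term that can be of order $N^{-5/2}$. With this
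term restored, we prove the announced asymptotics on the announced ranges, with
error $O(N^{-3})$ in place of $O(N^{-3+\delta})$. The version later published
by the same authors follows, as does the near invariance of the spectrum under KdV.
\end{abstract}

\section{Introduction and results}

The periodic Toda lattice \cite{T} is a ring of $N\ge2$ particles coupled by
exponential springs. In the variables $a_n=a_{n+N}$, $b_n=b_{n+N}$ of Flaschka
\cite{Fla}, its flow preserves the spectrum of the Jacobi matrix of size $2N$
\[
(Lu)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad n\in\mathbb Z/2N\mathbb Z .
\]
Similarly, the Korteweg--de Vries equation
$\partial_tq-6q\partial_xq+\partial_x^3q=0$ preserves the spectrum of the Hill
operator $-\frac{d^2}{dx^2}+q$ on $\T=\mathbb R/\mathbb Z$. Bambusi, Kappeler
and Paul \cite{BKP1,BKP2} discovered that, near equilibrium, the first spectral
problem contains two copies of the second.

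Let $\al,\bt$ be real functions on $\T$ with mean zero. Denote by
$L_N^{\al,\bt}$ the matrix $L$ with
\[
a_n=1+\ep^2\al_n,\quad b_n=\ep^2\bt_n,\qquad\text{where}\quad
\al_n=\al(\tfrac nN),\quad \bt_n=\bt(\tfrac nN),\quad \ep=\tfrac1{2N},
\]
and by $\lambda_0^N\le\dots\le\lambda_{2N-1}^N$ its eigenvalues. When
$\al=\bt=0$ these are the numbers $-2\cos\theta_l$, with $\theta_l=l\pi/N$ and
$0\le l\le N$, all double except the two extreme ones. Let
$\lambda_0^\pm\le\lambda_1^\pm\le\cdots$ be the eigenvalues on $\T$ of
\begin{equation}\label{hill}
H_\pm=-\frac{d^2}{dx^2}+q_\pm,\qquad q_\pm(x)=-2\al(2x)\mp\bt(2x).
\end{equation}
The argument is printed as $x$ in \cite{BKP1}. It must be $2x$, as in
\cite{BKP2}, since the matrix covers two periods of $\al$ and $\bt$. Finally,
for $0<l<N$, put
\[
\kappa_l^N=\frac{\cos\theta_l}{64N^4\sin^2\theta_l}
\int_\T(\bt-2\al\cos\theta_l)^2\,dx .
\]

\begin{theorem}\label{main}
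Let $M_N=[N^{1/4}]$. Uniformly in the indices, and for $\al,\bt$ of mean zero
in any bounded subset of $C^4(\T)$,
\begin{align}
\lambda_j^N&=-2+\frac{\lambda_j^-}{4N^2}+O(N^{-3}),
 &&0\le j\le 2M_N,\label{left}\\
\lambda_{2l-1}^N,\ \lambda_{2l}^N&=-2\cos\frac{l\pi}N+\kappa_l^N+O(N^{-3}),
 &&M_N<l<N-M_N,\label{middle}\\
\lambda_{2N-1-j}^N&=2-\frac{\lambda_j^+}{4N^2}+O(N^{-3}),
 &&0\le j\le 2M_N.\label{right}
\end{align}
\end{theorem}

Th\'eor\`eme 1.1 of \cite{BKP1} asserts these formulas for smooth $\al,\bt$,
with error $O(N^{-3+\delta})$ for every $\delta>0$, but without the term
$\kappa_l^N$. Its two edge formulas are thus contained in Theorem \ref{main}.
Its middle formula cannot be proved as printed:

\begin{corollary}\label{false}
Unless $\al=\bt=0$, formula \eqref{middle} without $\kappa^N_l$ is false, even
with error $o(N^{-5/2})$.
\end{corollary}

The application to KdV stated in \cite{BKP1} is nevertheless true, and holds
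with $\delta=0$.

\begin{corollary}\label{kdv}
Let $\al,\bt$ be smooth, let $q_\pm$ evolve by KdV, and let $\al_t,\bt_t$
correspond through \eqref{hill} to the two solutions at time $t$. Then,
uniformly in $j$ and $t$,
\[
\lambda_j^N(L_N^{\al_t,\bt_t})-\lambda_j^N(L_N^{\al,\bt})=O(N^{-3}).
\]
\end{corollary}

All of this comes from the following estimates, in which no threshold appears.

\begin{theorem}\label{all}
Uniformly for $\al,\bt$ of mean zero in any bounded subset of $C^2(\T)$ and
for $0\le j<2N$,
\begin{equation}\label{edge}
\Big|\lambda_j^N+2-\frac{\lambda_j^-}{4N^2}\Big|
+\Big|\lambda_{2N-1-j}^N-2+\frac{\lambda_j^+}{4N^2}\Big|
=O\big(N^{-3}+j^4N^{-4}\big).
\end{equation}
With the same uniformity, for $0<l<N$, $j\in\{2l-1,2l\}$ and $d=\min(l,N-l)$,
\begin{equation}\label{bulk1}
\lambda_j^N=-2\cos\theta_l+O\big(N^{-3}+d^{-2}N^{-2}\big).
\end{equation}
On bounded subsets of $C^4(\T)$ one has moreover
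\begin{equation}\label{bulk2}
\lambda_j^N=-2\cos\theta_l+\kappa_l^N+O\big(N^{-3}+d^{-4}N^{-2}\big).
\end{equation}
\end{theorem}

Theorem \ref{main} is the case $j\le2N^{1/4}$ of \eqref{edge} together with the
case $d>N^{1/4}$ of \eqref{bulk2}. By \eqref{bulk1}, the middle formula of
\cite{BKP1} does hold as printed when $d\ge N^{(1-\delta)/2}$. The detailed
paper \cite[Theorem 2.1]{BKP2} treats $C^2$ data and replaces $M_N$ by $[F]$,
where $1\le F=F(N)\le N^{1/2}$. It obtains errors $O(F^2N^{-3})$ at the edges
and $O(F^{-1}N^{-2})$ in the middle. These bounds follow from \eqref{edge} and
\eqref{bulk1}. We do not discuss the results of these papers on discriminants
and actions.

The proof in \cite{BKP1,BKP2} represents the matrix as a Toeplitz operator on a
space of theta functions, builds quasimodes in each region, and then shows that
they account for all the eigenvalues, which come in close pairs. Here we follow
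one eigenvalue, labelled by its index, so none of these steps is needed. Our
tools are classical. The use of interpolation and averaging in the min-max
principle goes back to Courant \cite{C} and Weinberger \cite{W}; see also
\cite{H}. Computing perturbed eigenvalues from virial identities and the
Hellmann--Feynman formula is the method of Swenson and Danforth \cite{SD}. Our
virial identity is a lattice form of the well-known third order equation for
the square of an eigenfunction of a Hill operator. For $\al=0$, related
estimates uniform in the index are known in numerical analysis \cite{PHA,A}.

\section{Proofs}

Constants depend only on a bound for the $C^2$ norms of $\al,\bt$, or for their
$C^4$ norms when these are assumed bounded. Sums run over
$\mathbb Z/2N\mathbb Z$, integrals are over $\T$ unless indicated, and all
vectors are real.

\subsection{Min-max and the edges}

We prove \eqref{edge}. The matrix $S=\operatorname{diag}((-1)^n)$ satisfies
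$SL_N^{\al,\bt}S=-L_N^{\al,-\bt}$, so it suffices to treat the left edge.

Identify a vector $u$ with the step function on $\T$ equal to $u_n$ on
$I_n=[n\ep,(n+1)\ep)$. Write $\|\cdot\|$ for the norm of $L^2(\T)$, and
$Du=(u(\cdot+\ep)-u)/\ep$. The numbers $\mu_j=\ep^{-2}(\lambda_j^N+2)$ are the
eigenvalues of $\ep^{-2}(SL_N^{\al,\bt}S+2)$, whose quadratic form is
\[
Q_N(u)=\int \big(a\,(Du)^2+Vu^2\big),\qquad V_n=\bt_n-\al_n-\al_{n-1}.
\]
The step functions $a$ and $V$ satisfy $a=1+O(\ep^2)$ and $V=q_-+O(\ep)$. In
particular the eigenvalues $\nu_j$ of the form $Q(f)=\int(f'^2+Vf^2)$ on
$H^1(\T)$ satisfy $\nu_j=\lambda_j^-+O(\ep)$. With $K=(1+j)^2$, it remains to
show that
\begin{equation}\label{goal}
\mu_j-\nu_j=O(\ep+\ep^2K^2).
\end{equation}
Both $\mu_j$ and $\nu_j$ are within $O(1)$ of their values at $\al=\bt=0$, and
hence are $O(K)$. We may therefore assume that $\ep^2K$ is less than a small
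constant.

We pass between functions $f$ and vectors $u$ in two ways.

\smallskip
\emph{Averaging.} Given $f$, let $u_n$ be its mean on $I_n$. This orthogonal
projection commutes with $D$, so $\|Du\|\le\|Df\|\le\|f'\|$. By Poincar\'e's
inequality,
\[
0\le\int_{I_n}f^2-\ep u_n^2\le\ep^2\int_{I_n}f'^2 .
\]

\emph{Interpolation.} Given $u$, let $f$ be continuous and affine on each
$I_n$, with $f(n\ep)=u_n$. Then $f'=Du$ and
\[
\int_{I_n}f^2=\frac\ep2\,(u_n^2+u_{n+1}^2)-\frac{\ep^2}6\int_{I_n}f'^2 .
\]

Sum these relations with the weights $1$ and $V_n$. Since $V_n-V_{n-1}=O(\ep)$,
in both cases
\begin{equation}\label{compare}
\|f\|^2-\|u\|^2=O(\ep^2\|f'\|^2),\qquad
\int V(f^2-u^2)=O\big(\ep\|u\|^2+\ep^2\|f'\|^2\big).
\end{equation}

Let $f$ have norm one and lie in the span of the first $j+1$ eigenfunctions of
$Q$. Then $Q(f)\le\nu_j$, so $\|f'\|^2=O(K)$. By \eqref{compare}, its average
$u$ satisfies
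\[
\|u\|^2=1+O(\ep^2K),\qquad Q_N(u)\le\nu_j+O(\ep+\ep^2K).
\]
Averaging is thus injective on this span, and the min-max principle gives
$\mu_j\le\nu_j+O(\ep+\ep^2K^2)$. Conversely, let $u$ have norm one and lie in
the span of the first $j+1$ eigenvectors of $Q_N$. Its interpolant has
$\|f'\|^2=\|Du\|^2=O(K)$, hence $\|f\|^2=1+O(\ep^2K)$ and
$Q(f)\le\mu_j+O(\ep+\ep^2K)$. So $\nu_j\le\mu_j+O(\ep+\ep^2K^2)$, and
\eqref{goal} is proved. \qed

\subsection{A virial identity}

Fix $0<l<N$ and $j\in\{2l-1,2l\}$, and set
\[
h=\frac1N=2\ep,\qquad \omega=-2\cos\theta_l,\qquad
\eta=\frac{\ep^2}{4-\omega^2}.
\]
Since $\sin\theta_l\ge2d/N$, we have $\eta\le d^{-2}$. For $0\le s\le1$, let
$\lambda=\lambda(s)$ be the eigenvalue of index $j$ of $L_N^{s\al,s\bt}$. Then
$\lambda(0)=\omega$, $\lambda(1)=\lambda_j^N$, and $\lambda=\omega+O(\ep^2)$ by
min-max. Let $u$ be a corresponding eigenvector, now normalized by
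$\sum u_n^2=1$. For a function $g$ on $\T$, write
\[
g_n=g(nh),\qquad \av g=\sum g_nu_n^2 .
\]

From now on $a$ and $c$ denote the functions $1+s\ep^2\al$ and
$\lambda-s\ep^2\bt$. The eigenvalue equation reads
$a_nu_{n+1}+a_{n-1}u_{n-1}=c_nu_n$. Put $r_n=a_nu_nu_{n+1}$, so that
$\sum|r_n|=O(1)$. Multiplying the equation by $u_n$, and then by
$a_nu_{n+1}-a_{n-1}u_{n-1}$, we get
\[
r_n+r_{n-1}=c_nu_n^2,\qquad
a_n^2u_{n+1}^2-a_{n-1}^2u_{n-1}^2=c_n(r_n-r_{n-1}).
\]
Summed against functions $g$ and $G$ on $\T$, these identities become
\begin{align}
\sum(g_n+g_{n+1})\,r_n&=\av{cg},\label{id1}\\
\sum\big(a_n^2G_{n+1}-a_{n-1}^2G_{n-1}\big)u_n^2
&=\sum\big((cG)_{n+1}-(cG)_n\big)r_n.\label{id2}
\end{align}
Eliminating $r$ gives the virial identity.

\begin{lemma}
Let $z=4\al+\omega\bt$ and $k\in\{3,4\}$. For $G$ in a bounded subset of
$C^k(\T)$,
\begin{equation}\label{virial}
(4-\lambda^2)\av{G'}
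+\ep^2\Big\langle s(2zG'+z'G)+\frac{8+\omega^2}3\,G'''\Big\rangle
=O(\ep^{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
The functions $a^2-1$ and $c-\lambda$ are $O(h^2)$ in $C^2$. Taylor's formula
and the trapezoidal rule therefore give
\begin{align*}
a_n^2G_{n+1}-a_{n-1}^2G_{n-1}
&=h\Big(2a^2G'+(a^2)'G+\frac{h^2}3G'''\Big)_n+O(h^k),\\
(cG)_{n+1}-(cG)_n&=\frac h2\,(g_n+g_{n+1})+O(h^k),
\qquad g=(cG)'-\frac{h^2}{12}\lambda G'''.
\end{align*}
Insert these in \eqref{id2}, apply \eqref{id1} to the right side, and divide by
$h/2$. With $w=4a^2-c^2$, the result is
\[
\Big\langle wG'+\frac12w'G+\frac{h^2}{12}(8+\lambda^2)G'''\Big\rangle
=O(h^{k-1}).
\]
This is \eqref{virial}, because $\lambda=\omega+O(\ep^2)$ and
$w=4-\lambda^2+2s\ep^2z+O(\ep^4)$ in $C^1$.
\end{proof}

The case $k=3$ shows that $(4-\omega^2)\av{G'}=O(\ep^2)$. Taking for $G$ a
primitive of $g-\int g$, which is periodic, we find that the eigenvector is
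equidistributed:
\begin{equation}\label{equi}
\av g=\int g+O(\eta)\qquad\text{for $g$ in a bounded subset of $C^2(\T)$.}
\end{equation}

\subsection{Hellmann--Feynman and the middle of the spectrum}

The symmetric matrix $L_N^{s\al,s\bt}$ is affine in $s$. Hence $\lambda(s)$ is
continuous and, except at finitely many points of $[0,1]$, it is analytic
together with its eigenprojection \cite[Chapter II, \S1]{K}. Away from these
points, differentiating the eigenvalue equation gives the Hellmann--Feynman
formula
\[
\frac{d\lambda}{ds}=\ep^2\sum\big(\bt_nu_n^2+2\al_nu_nu_{n+1}\big).
\]
Since $2\al_n=(\al_n+\al_{n+1})a_n+O(\ep)$ and $c=\omega+O(\ep^2)$, identity
\eqref{id1} turns it into
\begin{equation}\label{HF}
\frac{d\lambda}{ds}=\ep^2\av v+O(\ep^3),\qquad v=\bt+\omega\al .
\end{equation}
The function $v$ has mean zero, so $\av v=O(\eta)$ by \eqref{equi}. Integrating
\eqref{HF} over $0\le s\le1$ proves \eqref{bulk1}.

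If $\al,\bt$ are bounded in $C^4$, we use \eqref{virial} once more, with $k=4$
and $G'=v$. The first term is $(4-\omega^2)\av v+O(\ep^2\eta)$. The function in
the second bracket is bounded in $C^2$, and its integral is $s\int zv$ by an
integration by parts. Applying \eqref{equi} to it and dividing by $4-\omega^2$,
we obtain
\[
\av v=-s\eta\int zv+O(\eta^2+\ep\eta)=-s\eta\omega\int v^2+O(\eta^2+\ep),
\]
where the last step uses $z=\omega v+(4-\omega^2)\al$. Integrating \eqref{HF}
now gives
\[
\lambda_j^N=\omega-\frac12\,\ep^2\eta\omega\int v^2+O(\ep^2\eta^2+\ep^3)
=\omega+\kappa_l^N+O(\ep^2\eta^2+\ep^3).
\]
This is \eqref{bulk2}. Theorems \ref{all} and \ref{main} are proved. \qed

\subsection{The corollaries}

If $\pm\cos\theta_l\ge0$, then $\cos\theta_l=\pm1+O(\sin^2\theta_l)$, and so
\begin{equation}\label{kappa}
\kappa_l^N=\pm\frac1{64N^4\sin^2\theta_l}\int q_\mp^2+O(N^{-4}).
\end{equation}
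For $l=M_N+1$ and for $l=N-1-M_N$ we have $\sin\theta_l\sim\pi N^{-3/4}$. By
\eqref{middle}, the quantity $N^{5/2}(\lambda_{2l}^N+2\cos\theta_l)$ then tends
respectively to
\[
\frac1{64\pi^2}\int q_-^2\qquad\text{and}\qquad-\frac1{64\pi^2}\int q_+^2 .
\]
Both limits vanish only if $\al=\bt=0$. This proves Corollary \ref{false}.

A smooth periodic solution of KdV exists for all time, keeps its period and
stays bounded in every $C^k$. It conserves $\int q$, $\int q^2$ and the
spectrum of its Hill operator (see \cite{KP}). Theorem \ref{main} therefore
applies to $\al_t,\bt_t$ uniformly in $t$. The main terms of \eqref{left},
\eqref{right} and \eqref{kappa} do not depend on $t$, and Corollary \ref{kdv}
follows. \qed

\end{document}
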